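\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\begin{center}
{\Large\bf On the electroweak amplitude of the muon decay\\[1mm]
beyond two loops: a dimensional scheme\\[1mm] with exact $SU(2)$ identities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
We construct a dimensional scheme for the electroweak theory in which the $SU(2)$ Slavnov-Taylor and background Ward identities hold to all orders without restoring counterterms. We prove that, after an $SU(2)$-invariant finite renormalization of one vertex in the $\gamma_5$-odd fermion loops, it is a local renormalization of the chiral theory. The hypercharge identity needs no counterterm at one and two loops, and at most a shift of the fermion hypercharges at three. The three-loop muon decay amplitude therefore needs no symmetry-restoring counterterm. The only finite renormalization which enters it is given explicitly.
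\end{quotation}

\section{Introduction}

Dimensional regularization is the standard tool of multi-loop calculations because it respects gauge invariance. In the electroweak sector of the Standard Model (SM) this advantage is lost through $\gamma_5$. The consistent definition of 't~Hooft, Veltman, Breitenlohner and Maison (BMHV) \cite{HV,BM} violates the Slavnov-Taylor identities (STIs) and the Ward-Takahashi identities (WTIs) already at one loop. They must then be restored order by order with non-invariant counterterms.

Grassi and Hurth \cite{GH} studied this problem for the muon decay. Using the method of \cite{GHS}, they expressed the restoring counterterm for the $O(N_f\alpha^2)$ part of the background $W\nu e$ vertex through a UV-finite Green function. The two-loop amplitude has since been completed \cite{FHWW,twoloop}, and the $O(N_f\alpha^2\alpha_s)$ terms have been computed \cite{DFGU}. The BMHV restoring counterterms of the SM are known at one loop \cite{oneloop,KSW}. Higher orders have been reached in simpler models (see \cite{KSW} for references), and the determination of the counterterms from finite amplitudes has been developed further \cite{Quadri}.

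A second line of work tries to avoid the counterterms by choosing the point at which a $\gamma_5$-odd trace is read \cite{KKS}. The proposals closest to our aim are those of Tsai \cite{Tsai} and Chen \cite{Chen}, who place $\gamma_5$ outside the divergent subgraphs on the fermion line. We know of no all-order proof for such a rule in the electroweak theory. In \cite{Chen} the question is described as unsettled, and odd loops inside overall divergent graphs are singled out as the difficulty.

The purpose of this paper is to give a rule for which a proof is possible. We read an odd loop at its Yukawa vertices or, if it has none, at its hypercharge vertices. These vertices are $SU(2)$ invariant, so the non-abelian identities are never broken. In particular, the breaking term analysed in \cite{GH} vanishes at every order. The price is a finite renormalization of the reading vertex. We show that it is $SU(2)$ invariant as well.

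Several ingredients are borrowed. It is classical to split a chiral determinant into a vector-like modulus and a phase, and to obtain the phase by integrating a covariant current along a path \cite{phase}. The pseudo-reality of $SU(2)$ has been used to construct the electroweak determinant on the lattice \cite{lattice}. The finite renormalization generalizes that of the axial and pseudoscalar currents in QCD \cite{Larin}. What is new, to our knowledge, is their combination into a multi-loop dimensional scheme, its all-order proof, and the resulting bounds on the counterterms.

We define the scheme and prove its all-order properties in Sec.~2. In Sec.~3 we work out the first three orders and apply them to the muon decay. QCD corrections are discussed in Sec.~4.

\section{General Strategy}

\subsection{Feynman rules}

We work in Euclidean space with $D=4-2\epsilon$. The Green functions are taken at non-exceptional momenta. Until Sec.~4, colour is only a multiplicity.

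Each of the multiplets $Q,L,u,d,e$ is promoted to a full Dirac spinor, and all are collected in $\Psi$. The fermion action is $\int\bar\Psi K\Psi$, with
\begin{align}
K&=\gamma_\mu\left(D^W_\mu+ig'YB_\mu\right)+M(\Phi),\qquad D^W_\mu=\partial_\mu+igW^a_\mu T^a,\nonumber\\
\bar\Psi M\Psi&=\bar Q\,y_u\tilde\Phi\,u+\bar Q\,y_d\Phi\,d+\bar L\,y_e\Phi\,e+{\rm h.c.}
\label{K}
\end{align}
The doublet $\Phi$ includes its vacuum expectation value $v$. Notice that $K$ contains no $\gamma_5$.

Let $\chi=-1$ on the doublets and $\chi=+1$ on the singlets. This flavour matrix commutes with $T^a$ and $Y$ and anticommutes with $M$. In four dimensions $K$ therefore anticommutes with $\Pi=\chi\gamma_5$ and splits into
\begin{equation}
K_\pm=P_\mp KP_\pm,\qquad P_\pm=\tfrac12(1\pm\Pi).
\end{equation}
Here $K_+$ is the kernel of the SM and $K_-$ is its mirror image. Open fermion lines are computed with $K$ and projected on $P_+$ after renormalization. This is the usual rule of an anticommuting $\gamma_5$.

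For closed loops we switch on first the hypercharge and then the Yukawa couplings:
\begin{equation}
K_\tau=\begin{cases}\gamma_\mu\left(D^W_\mu+i\tau g'YB_\mu\right),&0\le\tau\le1,\\ K_1+(\tau-1)M,&1\le\tau\le2.\end{cases}
\label{path}
\end{equation}
We also introduce a \emph{marked vertex} $J_\tau=\sum_n\hbar^nJ^{(n)}_\tau$, starting with
\begin{equation}
J^{(0)}_\tau=\begin{cases}ig'Y\chi\,\bar\gamma_\mu\gamma_5B_\mu,&\tau<1,\\ M\chi\gamma_5,&\tau>1.\end{cases}
\label{J0}
\end{equation}
The matrix $\gamma_5$ is that of BMHV, and $\bar\gamma_\mu$ is the four-dimensional part of $\gamma_\mu$. In four dimensions $J^{(0)}_\tau=\dot K_\tau\Pi$, where the dot means $\partial_\tau$. The closed loops are \emph{defined} by
\begin{equation}
\Tr\ln K_+\;\longrightarrow\;\frac12\Tr\ln K_2+\frac12\int_0^2d\tau\,\Tr\left(J_\tau K_\tau^{-1}\right).
\label{rule}
\end{equation}
All poles, including the evanescent ones, are subtracted minimally before the $\tau$-integrals are done.

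The first term of (\ref{rule}) is the naive result, and we call the loops of the second term marked. If masses are counted as Yukawa vertices, a marked loop with $k\ge1$ such vertices is read at each of them with weight $1/k$. A loop without Yukawa vertices is averaged in the same way over its $B$ vertices.

The corrections to the marked vertex are finite and will have the form
\begin{equation}
J^{(n)}_\tau=\bar\gamma_\mu\left(a\,D^W_\mu+ib\,B_\mu\right)+m(\Phi).
\label{Jn}
\end{equation}
The flavour matrices $a,b,m$ depend on $\tau$ and may contain $\gamma_5$. The matrices $a$ and $b$ commute with $T^a$, while $m$ is linear in $\Phi$ and transforms like $M$. In four dimensions (\ref{Jn}) anticommutes with $\Pi$.

The group $SU(2)$ is quantized in the 't~Hooft background gauge. Its BRST operator $s$ is extended to the background fields by $s\hat W=\Omega$, $s\hat\Phi=\Omega_\Phi$, and it leaves $B_\mu$ inert. For the hypercharge we add
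\begin{equation}
S_B=\int\left[\frac1{2\xi}(\partial\cdot B)^2+\frac{\mu^2}{2}B^2\right],
\end{equation}
where $\mu$ is an infrared (IR) regulator. The one-particle-irreducible (1PI) functional has to satisfy the $SU(2)$ identities
\begin{equation}
\cS(\Gamma)=0,\qquad \cW_{(\lambda)}\Gamma=0,
\label{SU2}
\end{equation}
in which we include the linear gauge and ghost equations, and the hypercharge WTI
\begin{equation}
\cW^Y_{(\lambda)}\left(\Gamma-S_B\right)=0.
\label{WY}
\end{equation}
Since the abelian ghost is free, these are equivalent to the usual identities for $SU(2)\times U(1)$.

To satisfy (\ref{WY}) we allow for the finite counterterm
\begin{align}
\Xi=\int\Big[&\xi_1B^2+\xi_2(\partial\cdot B)^2+\xi_3(B^2)^2+\xi_4B^2\,\partial\cdot B+\xi_5B^2\Phi^\dagger\Phi\nonumber\\
&+\xi_6\,\partial\cdot B\,\Phi^\dagger\Phi+i\xi_7B_\mu\Phi^\dagger\overleftrightarrow{D}_{\!\mu}\Phi+ig'\,\bar\Psi\,\delta Y\gamma_\mu B_\mu\Psi\Big].
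\label{Xi}
\end{align}
Its last term, in which $\delta Y$ may be a matrix in generation space, is implemented as $Y\to Y+\delta Y$ in (\ref{path}).

Our results are the following.
\begin{itemize}
\item[\bf(A)] For any $J_\tau$ and $\Xi$ of the above form, the $SU(2)$ identities (\ref{SU2}) hold to all orders.
\item[\bf(B)] $J^{(n)}_\tau$ and $\Xi^{(n)}$ can be chosen recursively so that (\ref{WY}) holds and $\Gamma$ coincides, to all orders, with a local four-dimensional renormalization of the chiral electroweak theory.
\item[\bf(C)] One can take $\Xi^{(1)}=\Xi^{(2)}=0$, and $\Xi^{(3)}$ contains at most $\delta Y$.
\end{itemize}

The proofs use three published results.
\begin{itemize}
\item[\it(i)] Minimal subtraction with the BMHV algebra satisfies Hepp's axioms and the quantum action principle: the violation of an identity is the insertion of the $D$-dimensional variation of the action \cite{BM}.
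\item[\it(ii)] Two prescriptions satisfying these axioms differ by finite local counterterms. Each counterterm belongs to a superficially divergent 1PI subgraph, depends only on that subgraph, and has at most its degree of divergence \cite{Hepp}. For the minimal prescriptions used here they are polynomial in the masses.
\item[\it(iii)] If a local renormalization of the electroweak theory satisfies (\ref{SU2}) and (\ref{WY}) below order $\hbar^n$, then a local counterterm of dimension $\le4$ restores them at order $\hbar^n$ \cite{algebraic}. This includes the Adler-Bardeen theorem \cite{AB}. Moreover, a counterterm which leaves (\ref{SU2}) intact is an $SU(2)$ gauge-invariant polynomial plus a term $s_0X$, where $s_0$ is the linearized Slavnov-Taylor operator \cite{algebraic,BBH}.
\end{itemize}

\subsection{The $SU(2)$ identities}

The rule (\ref{rule}) can be derived from a local action. Choose points $\tau_j$ and weights $w_j$. Take $N_0$ copies of $\Psi$ with kernel $K_2$, $N_j$ copies with kernel $K_{\tau_j}+\sigma J_{\tau_j}$, and $N_j'$ copies with kernel $K_{\tau_j}$, all with their antifields.

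The group $SU(2)$ acts on every copy through the flavour matrices $T^a$ alone, and $K_\tau$, $J_\tau$ are covariant. Thus no anticommutation of $\gamma_5$ is needed to verify the invariance of the action, which is exact in $D$ dimensions. The same is true of $\Xi$. By {\it(i)}, the renormalized functional satisfies (\ref{SU2}).

At each order these identities are polynomial in the multiplicities, so they hold for arbitrary values of them. We set
\begin{equation}
N_0=\tfrac12,\qquad N_j=-N_j'=\frac{w_j}{2\sigma},
\end{equation}
let $\sigma\to0$, and pass from the Riemann sum to the integral. This gives (\ref{rule}). We may also add a \emph{probe}, namely a copy with kernel $K_\tau+\sigma J_\tau$ and independent values of $\tau,\sigma$, which occurs only as an open line. The identities hold in its presence, too.

It remains to project on $P_+$. Consider the automorphism which sends $\gamma_\mu\to-\gamma_\mu$ and conjugates the flavour matrices with $\chi$. The kernels and propagators are odd under it, and the antifield vertices are even. Index contraction and subtraction preserve this grading. In four dimensions the automorphism is the conjugation with $\Pi$, so $\Pi$ is conserved along every renormalized open line. The mirror fields and their antifields can therefore be set to zero in (\ref{SU2}). This proves {\bf(A)}.

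\subsection{Four-dimensional form of the closed loops}

Statement {\bf(A)} does not yet tell us that the scheme describes the right theory. Indeed, dropping all odd loops would also preserve the identities. We therefore compare it with a four-dimensional prescription $R_4$.

For $R_4$ we take analytic renormalization \cite{Speer}, with a mass-independent scalar factor $(1+k^2/\Lambda^2)^{-\lambda_\ell}$ on each line $\ell$. A mass insertion from $J^{(0)}_\tau$ is counted as part of the line on which it sits. We need only three properties of $R_4$. It uses the four-dimensional Dirac algebra. It is linear in each line and vertex and commutes with derivatives with respect to their parameters. Finally, it does not depend on the orientation of the lines.

We apply {\it(ii)} to the local action of Sec.~2.2. Our Green functions are then those obtained with $R_4$ from an action with additional finite counterterms. In that action a line with parameters $\tau,\sigma$ has a local kernel
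\begin{equation}
\cK_\tau+\sigma\cJ_\tau+O(\sigma^2),\qquad \cK_\tau=K_\tau+O(\hbar),\quad \cJ_\tau=J^{(0)}_\tau+O(\hbar).
\end{equation}
These kernels are \emph{the same on open and on closed lines}, because a counterterm depends only on its subgraph. They anticommute with $\Pi$ by the grading argument above. Furthermore, $\cK_\tau$ depends on $\tau$ only through $K_\tau$, so it is piecewise polynomial and continuous at $\tau=1$.

We define the local mismatch
\begin{equation}
\cE_\tau=\cJ_\tau-\dot\cK_\tau\Pi=O(\hbar).
\end{equation}
Inside $R_4$ the matrix $\Pi$ can be moved freely around a loop. The sum over the positions of $\dot\cK_\tau$ is then the derivative of the product of vertices and propagators:
\begin{equation}
\Tr\left(\cJ_\tau\cK_\tau^{-1}\right)=\partial_\tau\left[\Tr\ln\cK_{\tau,+}-\Tr\ln\cK_{\tau,-}\right]+\Tr\left(\cE_\tau\cK_\tau^{-1}\right).
\label{deriv}
\end{equation}
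This holds for every closed loop of a multi-loop graph separately.

The bracket vanishes at $\tau=0$. To see this, let $C\gamma_\mu^TC^{-1}=-\gamma_\mu$, and let $E=i\sigma_2$ on doublets and $E=1$ on singlets, so that $E(T^a)^TE^{-1}=-T^a$. With the transposition acting also on the space-time arguments, we have
\begin{equation}
(EC)\,K_0^T\,(EC)^{-1}=K_0 .
\label{Gpar}
\end{equation}
This is a symmetry of a single line, with all other fields untouched. It amounts to reversing that line, which both prescriptions respect. Hence (\ref{Gpar}) holds for $\cK_0$ as well. Since $\Pi$ is mapped to itself, the transposition exchanges $P_-\cK_0P_+$ and $P_+\cK_0P_-$. The two traces are therefore equal.

We now integrate (\ref{deriv}) and use $\Tr\ln\cK_2=\Tr\ln\cK_{2,+}+\Tr\ln\cK_{2,-}$. The rule (\ref{rule}) becomes
\begin{equation}
\Tr\ln\cK_{2,+}+\frac12\int_0^2d\tau\,\Tr\left(\cE_\tau\cK_\tau^{-1}\right).
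\label{collapse}
\end{equation}
The first term is the loop of a chiral fermion with the same local kernel $\cK_{2,+}$ as on the open lines. The second term is the entire error of the scheme, and we show next that it can be removed without spoiling {\bf(A)}.

\subsection{Finite renormalization of the marked vertex}

Let $\Gamma_\tau=\Gamma_{\tau,+}+\Gamma_{\tau,-}$ be the part of the renormalized 1PI functional which is bilinear in the probe and its antifields, decomposed according to $\Pi$. We define
\begin{equation}
\Delta_\tau=\Big[\partial_\sigma\Gamma_\tau-\partial_\tau\Gamma_{\tau,+}+\partial_\tau\Gamma_{\tau,-}\Big]_{\sigma=0}.
\label{Delta}
\end{equation}
This quantity is computed in the dimensional scheme, without reference to $R_4$.

In the $R_4$ representation, the argument leading to (\ref{deriv}) shows that $\Delta_\tau$ is the insertion of a local vertex into the probe line. This vertex is $\int\bar\Psi\cE_\tau\Psi$ plus the analogous mismatch of the antifield vertices. By induction on the order, $\Delta_\tau$ vanishes below order $\hbar^n$ if and only if this vertex does. In that case $\Delta^{(n)}_\tau$ equals the vertex at order $\hbar^n$, so it is local and of dimension $\le4$.

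The part of the STI which is bilinear in the probe reads
\begin{equation}
\cS_\Gamma\,\Gamma_\tau+\tfrac12(\Gamma_\tau,\Gamma_\tau)=0 .
\end{equation}
Here $\cS_\Gamma$ is the linearized operator acting on all other fields, and the antibracket refers to the probe. The equation holds for all $\tau$ and $\sigma$, and for the two sectors $\Pi=\pm1$ separately. By differentiation, each of the three terms in (\ref{Delta}) solves the same linear equation $\cS_\Gamma Z+(\Gamma_\tau,Z)=0$. At the lowest non-vanishing order we obtain
\begin{equation}
s_0\,\Delta^{(n)}_\tau=0 .
\label{closed}
\end{equation}
In addition, $\Delta^{(n)}_\tau$ is invariant under background $SU(2)$ transformations.

Equation (\ref{closed}) is easily solved. Write $s\Psi=\mathsf c\,\Psi$, where $\mathsf c$ is the ghost matrix and $s\,\mathsf c=\mathsf c^2$. Let $\bar\rho$ be the antifield of $\Psi$. By power counting and rigid invariance, the only possible antifield terms are $\bar\rho\,\kappa\,\mathsf c\,\Psi$ and its conjugate, with $\kappa$ commuting with $T^a$. The coefficient of $\bar\rho\,\mathsf c\,\mathsf c\,\Psi$ in (\ref{closed}) is proportional to
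\begin{equation}
s(\kappa\mathsf c)-\mathsf c\,\kappa\mathsf c-\kappa\mathsf c\,\mathsf c=-\kappa\,\mathsf c^2 .
\end{equation}
Thus $\kappa=0$ on the doublets, and these terms are absent.

What remains is $\bar\Psi\cdots\Psi$ with at most one derivative or one boson field, and (\ref{closed}) says that it is annihilated by $s$. The terms containing $\Omega$ and $\Omega_\Phi$ show that it does not depend on the background fields. The other terms show that it is $SU(2)$ gauge invariant. A bare mass term is excluded by the conservation of $\Pi$.

Hence $\Delta^{(n)}_\tau$ has precisely the form (\ref{Jn}). We cancel it by the choice
\begin{equation}
\int\bar\Psi J^{(n)}_\tau\Psi=-\Delta^{(n)}_\tau\Big|_{J^{(n)}=0},
\label{fixJ}
\end{equation}
continued to $D$ dimensions as in (\ref{Jn}). Then $\cE_\tau=O(\hbar^{n+1})$.

\subsection{The hypercharge identity}

We can now prove {\bf(B)}. Assume that $\Delta_\tau$ and the violation of (\ref{WY}) are both $O(\hbar^n)$, which is true for $n=1$. The error term in (\ref{collapse}) is a closed loop, so it is $O(\hbar^{n+1})$. Through order $\hbar^n$, $\Gamma$ is therefore a local renormalization of the chiral theory, and {\it(iii)} supplies a counterterm $\Xi^{(n)}$. We may take it neutral under rigid hypercharge transformations, which are never broken.

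By {\bf(A)}, the identities (\ref{SU2}) hold before $\Xi^{(n)}$ is added. So $\Xi^{(n)}$ is an $SU(2)$-invariant polynomial plus $s_0X$. By power counting, $X$ is an antifield times a field, without derivatives. It cannot contain $B_\mu$, since there is no singlet vector antifield. Thus $s_0X$ is invariant under local hypercharge transformations and can be dropped.

Up to fully gauge-invariant terms and total derivatives, the remaining neutral $SU(2)$-invariant polynomials of dimension $\le4$ are those listed in (\ref{Xi}). Notice that the product of $B_\mu$ with the Chern-Simons current of $W$ is not among them. The fermionic term is needed only for $\Pi=+1$, so it can be extended to $\Psi$ as a vector coupling.

After adding $\Xi^{(n)}$ we fix $J^{(n)}_\tau$ by (\ref{fixJ}). This affects $\Gamma$ only from order $\hbar^{n+1}$ on, because the marked vertex occurs only in closed loops. The induction is complete. To all orders $\cE_\tau=0$, and (\ref{collapse}) reduces to the chiral loop.

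\section{Muon Decay Amplitude}

\subsection{General settings}

\begin{itemize}

\item {\it Muon decay amplitude}

The amplitude is built from the $W$ and lepton self-energies, the charged-current vertices, the 1PI four-lepton functions and the tadpoles. We neglect the Yukawa couplings of the external leptons. On-shell normalization conditions amount to a reparametrization of the couplings, of $v$ and of the fields. It is to be made in $K_\tau$ and $J_\tau$ alike.

\item {\it IR problems}

The term $S_B$ is the Stueckelberg regulator of \cite{GH}, in a gauge without Higgs term in the abelian gauge-fixing function. The Stueckelberg scalar then decouples. All bosons are massive, and the conservation of $\Pi$ prevents the massless fermions from acquiring a mass term. The lepton momenta are sent to zero after renormalization. We do not discuss the matching to the Fermi theory with dimensionally regulated IR poles.

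Since the subtractions are mass independent, the coefficients in $J^{(n)}_\tau$ and $\Xi^{(n)}$ can be read off in the symmetric phase. In the next three items a factor $v$ counts as a scalar leg.

\item {\it Marked loops with few legs}

Consider a marked loop with classical vertices only. It contains one $\epsilon$-tensor.

For $\tau>1$ the number of scalar legs is even and non-zero, because each of them flips $\chi$. With three legs there is at most one vector index and there are two momenta, which cannot saturate the $\epsilon$-tensor. Two legs are not enough either. Such a loop therefore has \emph{at least four legs}.

For $\tau<1$ we reverse the loop as in (\ref{Gpar}). The $W$ vertices and the marked vertex are even, and the unmarked $B$ vertices are odd. So the total number $n_B$ of $B$ legs is odd. The flavour factor is ${\rm tr}(\chi Y^{n_B}T^{a_1}\cdots T^{a_k})$, and the anomaly conditions give
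\begin{equation}
\sum_{\rm doublets}Y=0,\qquad {\rm tr}\,\chi Y=0,\qquad {\rm tr}\,\chi Y^3=0 .
\end{equation}
The factor thus vanishes for $n_B=1$ and any $k$, and for $n_B=3$ and $k\le1$. Such a loop has \emph{at least five legs}. Both statements are exact in $D$ dimensions.

In a two-loop self-energy or vertex graph of the probe, a closed loop has at most three legs. Marked loops therefore do not contribute to $\Delta^{(1)}_\tau$ and $\Delta^{(2)}_\tau$. It follows that $J^{(1)}_\tau$ and $J^{(2)}_\tau$ are linear in $\gamma_5$, like $J^{(0)}_\tau$.

\item {\it Hypercharge counterterms}

We now prove {\bf(C)}. Let $n\le3$ and suppose that $\Xi$ vanishes at lower orders. Assign the hypercharge $\min(\tau,1)\,Y$ to the lines with parameter $\tau$. Then only $J_\tau$ can violate the local symmetry. By {\it(i)}, each graph contributing to the violation of (\ref{WY}) contains a marked loop $\ell$ with an external leg $\partial_\mu\lambda$. If its vertices are classical, $\ell$ has $\tau<1$ and at least four further legs.

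By Sec.~2.5 the violation is the variation of (\ref{Xi}). Besides $\lambda$, it contains either a fermion pair alone, or at most three boson legs and no $\epsilon$-tensor.

In the fermionic term all further legs of $\ell$ are internal. If $\ell$ has classical vertices, shrinking it to a point leaves a 1PI graph with a vertex of valence $\ge4$. That graph has at least two loops, so $n\ge3$. If $\ell$ contains $J^{(r)}_\tau$ with $r\ge1$, then $n\ge r+2\ge3$.

The bosonic terms need a second marked loop to compensate the $\epsilon$-tensor of $\ell$. A 1PI graph with two closed fermion loops has at least three loops. At $n=3$ all its vertices are classical, and each fermion loop has exactly two internal legs. Then $\ell$ has at least two external legs besides $\lambda$, and the second loop has at least two. This exceeds the three available legs, so the bosonic terms vanish.

This proves {\bf(C)}. The shift $\delta Y^{(3)}$ is fixed by the WTI which relates the $B\bar\Psi\Psi$ vertex to the fermion self-energy. We have not computed it, and it will not be needed.

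\item {\it Subdivergences}

We compute $J^{(1)}_\tau$ from (\ref{fixJ}). Only the UV pole of a graph, multiplied by the $O(\epsilon)$ term of its Dirac algebra, contributes to $\Delta^{(1)}_\tau$. For an antisymmetrized product $\gamma_{[r]}$ of $r$ Dirac matrices,
\begin{equation}
\gamma_\mu\gamma_{[r]}\gamma_\mu=h_r\gamma_{[r]},\qquad h_r=(-1)^r(D-2r).
\end{equation}
Write $M=\phi_a\mathsf Y_a$ in terms of canonically normalized real scalars. Consider an external vertex $F\gamma_{[r]}$ with flavour matrix $F$. The exchange of a boson across it gives the UV part
\begin{equation}
\frac1{16\pi^2\epsilon}\left[\frac{h_r^2}{D}\sum_A t^AF\,t^A-\frac{h_r}{D}\,\theta^2\,\mathsf Y_aF\,\mathsf Y_a\right]\gamma_{[r]} .
\label{UV}
\end{equation}
Here $t^A$ runs over $gT^a$ and $\min(\tau,1)\,g'Y$, and $\theta=\max(\tau-1,0)$. The longitudinal part of the vector propagator adds a term independent of $r$, which cancels in $\Delta_\tau$. We need
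\begin{equation}
\frac{h_4^2-h_0^2}{D}=8\epsilon,\qquad \frac{h_3^2-h_1^2}{D}=4\epsilon,\qquad -\frac{h_4}{D}-\frac{h_0}{D}=\epsilon,
\label{hh}
\end{equation}
up to $O(\epsilon^2)$. The extra sign in the last relation comes from moving $\chi$ through $\mathsf Y_a$.

For $\tau>1$, a mark on an internal scalar line lies at one end of the Dirac string. Its $\gamma_5$ factors out of the subtraction, and such graphs cancel in (\ref{Delta}). The graphs with an external mark give, by (\ref{UV}) and (\ref{hh}),
\begin{equation}
J^{(1)}_\tau=-\frac1{16\pi^2}\left[8g'^2\,YMY-\theta^2\,\mathsf Y_aM\mathsf Y_a\right]\chi\gamma_5 .
\end{equation}
We used $T^aMT^a=0$. The contraction $\epsilon_{ik}\epsilon_{kj}=-\delta_{ij}$ of the doublet indices shows that $\mathsf Y_aM\mathsf Y_a$ is obtained from $M$ by $y_u\to-y_dy_d^\dagger y_u$, $y_d\to-y_uy_u^\dagger y_d$, $y_e\to0$. At the marked vertex one therefore replaces
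\begin{align}
y_u&\to y_u-\frac1{16\pi^2}\left(\tfrac89g'^2+\theta^2y_dy_d^\dagger\right)y_u,\nonumber\\
y_d&\to y_d-\frac1{16\pi^2}\left(-\tfrac49g'^2+\theta^2y_uy_u^\dagger\right)y_d,\label{zy}\\
y_e&\to y_e-\frac{4g'^2}{16\pi^2}\,y_e .\nonumber
\end{align}

For $\tau<1$ the graphs with an external mark give the replacement
\begin{equation}
Y\to Y\left[1-\frac4{16\pi^2}\left(g^2T^aT^a+\tau^2g'^2Y^2\right)\right].
\label{zY}
\end{equation}
In the graphs with a marked internal $B$ line, the external fields couple only through $K_\tau$. These graphs are invariant under both gauge groups and add a term $\zeta\chi\,[K_\tau,\gamma_5]$ to $J^{(1)}_\tau$, where the flavour matrix $\zeta$ commutes with $K_\tau$. In a loop without further corrections this term drops out exactly, since $\Tr(\zeta\chi[K_\tau,\gamma_5]K_\tau^{-1})=0$ by cyclicity.

\end{itemize}

\subsection{Two- and three-loop vertex function}

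In the notation of \cite{GH}, statement {\bf(A)} gives at every order $n$
\begin{align}
&i(p_\nu+p_e)_\rho\,\Gamma^{(n)}_{\hat W^+_\rho\bar\nu e}(p_\nu,p_e)+iM_W\,\Gamma^{(n)}_{\hat G^+\bar\nu e}(p_\nu,p_e)\nonumber\\
&\qquad+\frac{ie}{s_W\sqrt2}\left[\Gamma^{(n)}_{\bar\nu\nu}(-p_\nu)P_L-P_R\Gamma^{(n)}_{\bar ee}(p_e)\right]=0 .
\end{align}
There is no breaking term, so neither a Taylor subtraction nor a separate computation of the Goldstone vertex is required. The STIs for the subgraphs, which have to be restored beforehand in \cite{GH}, hold as well.

At two loops a marked loop contributes only as a triangle, with one leg on $\hat W$ and two on the lepton line. The triangles with $\tau<1$ vanish. Those with $\tau>1$ have at least two $\Phi$ legs. Each of them is a factor $v$, or a scalar line which reaches the lepton through a mixing propagator proportional to $v$. The overall degree of divergence is thus at most $-2$.

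The subgraphs converge, too. A triangle with three vector legs carries two masses. A triangle with one scalar leg carries one mass and two external momenta, and one with more scalar legs vanishes. All other subgraphs have four fermion legs. The graph can therefore be evaluated in four dimensions, where the $\tau$-integral gives the odd triangle with physical Yukawa couplings minus that with vanishing ones. This agrees with the finding of \cite{FHWW} that the odd part can be treated in four dimensions at this order.

At three loops the marked graphs have subdivergences, and the all-order result is needed. The possible finite counterterms are $\Xi^{(3)}$, $J^{(2)}_\tau$ and $J^{(1)}_\tau$.
\begin{itemize}
\item[\it a)] By {\bf(C)}, $\Xi^{(3)}$ is a neutral-current vertex. It does not occur in the tree graph for the muon decay.
\item[\it b)] $J^{(2)}_\tau$ can enter only in a one-loop boson self-energy or tadpole. It is linear in $\gamma_5$, and there are too few vectors to saturate the $\epsilon$-tensor.
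\item[\it c)] For the same reason $J^{(1)}_\tau$ does not contribute to the boson self-energies. It survives only in the triangles of the two-loop vertex graphs, where the $\zeta$-term drops out.
\end{itemize}
The same arguments apply to the three-loop self-energies which fix $M_W$, $M_Z$ and, through the WTIs, the electric charge.

We conclude that \emph{the complete electroweak amplitude through three loops is given by the minimally subtracted graphs of the rule (\ref{rule}), with the replacements (\ref{zy}) and (\ref{zY}) in the triangles of the two-loop vertex graphs. No symmetry-restoring counterterm is needed.} If only the top Yukawa coupling is kept, (\ref{zy}) reduces to the factor $1-g'^2/(18\pi^2)$.

We have not evaluated the three-loop integrals. The $\tau$-integration is elementary for massless loops and for all UV counterterms. For a massive marked loop it is one additional integration over the scale of the fermion masses.

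\section{QCD corrections within the scheme}

Gluons are included by adding them to the covariant derivative in $K_\tau$ and $J_\tau$ for all $\tau$. The marked vertex is colour invariant, so {\bf(A)} holds for $SU(3)\times SU(2)$ to all orders. The analysis of Sec.~2.4 is also unchanged.

The step which fails is (\ref{Gpar}), because the representation $(\mathbf3,\mathbf2)$ is complex. At $\tau=0$ there remain odd loops of massless quarks with at least two $W$ legs and three gluon legs, and the rule (\ref{rule}) omits them. We therefore do not claim {\bf(B)} to all orders in $\alpha_s$.

Statements {\bf(B)} and {\bf(C)} do hold at first order in $\alpha_s$, and to all orders in the electroweak couplings, for Green functions with colourless legs. To this order no colour trace contains more than two generators. The graphs, as well as the identities for their subgraphs, depend on the colour group only through $N_c=3$ and $C_Fg_s^2$. We may thus replace $SU(3)$ by $SO(3)$ with quarks in the real triplet, keeping $C_Fg_s^2$ fixed. For this group (\ref{Gpar}) is valid and Sec.~2 applies as it stands. Marked loops with $\tau<1$ still have at least five legs, because ${\rm tr}\,\chi Y$ also vanishes on the quarks alone.

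By (\ref{UV}) and (\ref{hh}), the gluon adds $8C_Fg_s^2$ to the brackets in the first two lines of (\ref{zy}). For quarks it adds $C_Fg_s^2$ to the round bracket in (\ref{zY}). These terms reproduce the known one-loop factors $1-2C_F\alpha_s/\pi$ and $1-C_F\alpha_s/\pi$ of the pseudoscalar and axial currents \cite{Larin}, which checks the signs and the normalization. The conclusion of Sec.~3.2 thus covers the $O(\alpha^2\alpha_s)$ terms as well as those of $O(\alpha^3)$.

Finally, the reading point is known to matter in the top-Yukawa contribution to the four-loop $\beta$-function of $\alpha_s$ \cite{fourloop}. There the Yukawa vertices are internal, so (\ref{rule}) reads both odd traces at internal vertices. This is the choice made by Bednyakov and Pikelner, whose value was later confirmed with the Weyl consistency conditions \cite{PT}. We have not repeated that calculation.

\end{document}
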